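\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Connection probabilities for Berry's random wave]{Subcritical connection probabilities for Berry's random wave in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that an excursion set of Berry's monochromatic random wave on $\R^d$, $d\ge3$, connects the unit ball to distance $R$. In dimension three we show that, at {\it every} level, this probability is at least $\exp(-CR/\log R)$, so that its decay is {\it never exponential}. In the strongly subcritical regime we prove a matching upper bound, and we show that the decay is exponential when $d\ge4$. The logarithm in dimension three is produced by rough curves: the cost of crossing a straight cylinder of length $R$ and radius $w$ is of order $R/\log w$. The proofs use Gaussian isoperimetry and a Cameron--Martin shift built along a Weierstrass curve.
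\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 3$ and let $f$ be Berry's random wave \cite{Berry}, that is, the smooth centered stationary Gaussian field on $\R^d$ with covariance
\begin{equation}\label{eq:K}
\E[f(0)f(x)]=K(x):=\int_{S^{d-1}}e^{\ii x\cdot\xi}\,\sigma(d\xi),
\end{equation}
where $\sigma$ is the uniform probability measure on the unit sphere. The field solves $\Delta f+f=0$, and $K(x)=\sin|x|/|x|$ when $d=3$. With $B_R:=\{|x|\le R\}$, we are interested in the decay, as $R\to+\infty$, of
\[
\theta_\ell(R):=\PP\big(\text{a path in $\{f>\ell\}$ joins $B_1$ to $\partial B_R$}\big),\qquad \ell\in\R .
\]
Write $Q(x,r)$ for the closed cube $\{x':|x'-x|_\infty\le r\}$. As is customary for strongly correlated models (see \cite{RS}), we call a level {\it strongly subcritical} if it exceeds
\[
\ell_{**}:=\inf\Big\{\ell:\ \liminf_{L\to\infty}\PP\big(\text{$\{f>\ell\}$ joins $Q(0,L)$ to $\partial Q(0,2L)$}\big)=0\Big\}.
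\]
We have $\ell_{**}<+\infty$; see \cite{Mui} or Proposition \ref{pro:closed} below. Finally, put
\[
\Lambda(R):=\log(R+2)\quad\text{if $d=3$},\qquad \Lambda(R):=1\quad\text{if $d\ge4$}.
\]
The following theorem gives the order of $\log\theta_\ell(R)$.

\begin{theorem}\label{thm:arm}
Let $d\ge3$.

{\rm (i)} For every $\ell\in\R$ there is a constant $C$ such that, for all large $R$,
\[
\theta_\ell(R)\ge\exp\big(-CR/\Lambda(R)\big).
\]

{\rm (ii)} For every $\ell>\ell_{**}$ there is a constant $c>0$ such that, for all large $R$,
\[
\theta_\ell(R)\le\exp\big(-cR/\Lambda(R)\big).
\]
In particular, in dimension three there is no level at which $\theta_\ell(R)$ decays exponentially.
\end{theorem}

\begin{remark}
Let $\ell_c\le\ell_{**}$ be the critical level for the existence of an unbounded component of $\{f>\ell\}$. One expects $\ell_c=\ell_{**}$, as is known for the Gaussian free field \cite{DGRS}. We do not prove this equality, so our upper bounds say nothing about levels in $(\ell_c,\ell_{**}]$, if there are any. The lower bounds hold at all levels.
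\end{remark}

The decay of connection probabilities is well understood for several positively correlated Gaussian fields. It is exponential when the correlations decay fast \cite{Sev}. Goswami, Rodriguez and Severo \cite{GRS} found the rate $R/\log R$, with the exact constant, for the free field on $\Z^3$. For a class of covariances that decay like $|x|^{-\alpha}$ with $\alpha\le1$, Muirhead and Severo \cite{MS} showed that the rate is given by the capacity of a straight segment of length $R$. These works do not cover \eqref{eq:K}, which changes sign and has a singular spectral measure. For Berry's wave, Muirhead, Rivera and Vanneuville \cite{MRV} located the critical level in the plane. In higher dimensions, Muirhead \cite{Mui} established the existence of a subcritical phase by means of a decoupling inequality with a polynomial error. To our knowledge, the order of $\log\theta_\ell(R)$ was not known.

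The capacity of a segment would predict exponential decay for $d=3$, because the restriction of $f$ to a line has a bounded spectral density. Our next result explains why this prediction fails. We write the points of $\R^3$ as $x=(y,z)$, with $y\in\R^2$ and $z\in\R$. Let $\theta_\ell(R,w)$ be the probability that the two flat faces of the cylinder
\[
\mathcal C(R,w):=\{(y,z):\ |y|\le w,\ 0\le z\le R\}
\]
are joined by a path in $\{f>\ell\}\cap\mathcal C(R,w)$.

\begin{theorem}\label{thm:cyl}
Let $d=3$. There is an absolute constant $\beta$ for which the following holds.

{\rm (i)} For every $\ell\in\R$ there is a constant $C$ such that, for all large $R$,
\[
\theta_\ell(R,w)\ge\exp(-CR/\log w),\qquad (\log R)^\beta\le w\le R .
\]

{\rm (ii)} For every $\ell>\ell_{**}$ there is a constant $c>0$ such that, for all large $R$,
\[
\theta_\ell(R,w)\le\exp(-cR/\log w),\qquad 2\le w\le R .
\]
\end{theorem}

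\begin{remark}
It follows that long connections are not straight. Let $d=3$, $\ell>\ell_{**}$ and $0<a<1/2$. By a union bound over $CR^2$ directions, the probability that $B_1$ is joined to $\partial B_R$ by a path staying within distance $R^a$ of a line through the origin is at most $CR^2\theta_\ell(R/2,2R^a)$. If $a$ is small, this is $o(\theta_\ell(R))$.
\end{remark}

The lower bounds in dimension three come from the following observation. Choose a point $\gamma_j=(b_j,2\pi j)$ in each of the planes $z=2\pi j$. If these points are aligned with the axis, then $K(\gamma_i-\gamma_j)=0$ for $i\neq j$. If instead $|b_i-b_j|$ is of order $\sqrt{|i-j|}$, then $|\gamma_i-\gamma_j|$ slightly exceeds a multiple of $2\pi$, and $K(\gamma_i-\gamma_j)$ is positive and of order $1/|i-j|$. The wave $\sum_jK(\cdot-\gamma_j)$ is therefore logarithmically large on a stack of parallel discs. After shifting $f$ by a multiple of this wave, we let the random field itself provide the bridges between consecutive discs. The use of a path of H\"older exponent $1/2$ to create such a logarithm goes back to Montgomery-Smith \cite{Mon}, who disproved the endpoint Strichartz estimate in the plane with the help of a Brownian path.

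For the upper bounds, we combine Gaussian isoperimetry with a first passage estimate. The latter is derived from the decoupling inequality of \cite{Mui} by a multiscale scheme of the type used in \cite{RS,AP}.

Section \ref{sec:prel} collects the Gaussian tools, and the two theorems are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. The letters $c$ and $C$ stand for positive constants whose values may change. They may depend on $d$ and on the levels, but never on $R$ or $w$.

\section{Preliminaries}\label{sec:prel}

We view $f$ as a random element of $C(\R^d)$. Its Cameron--Martin space $\HH$ consists of the real functions
\[
h(x)=\int_{S^{d-1}}e^{\ii x\cdot\xi}a(\xi)\,\sigma(d\xi),\qquad \|h\|_\HH=\|a\|_{L^2(\sigma)}<\infty .
\]
They solve $\Delta h+h=0$ and satisfy $\langle h,K(\cdot-x)\rangle_\HH=h(x)$. We will use the classical bound
\begin{equation}\label{eq:decay}
|K(x)|+|\nabla K(x)|\le C(1+|x|)^{-(d-1)/2}.
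\end{equation}

Let us recall three standard facts, for which we refer to \cite{Bog}. The sets $E,G\subset C(\R^d)$ and the functional $F$ below are Borel. First, the Cameron--Martin theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CM}
\PP(f\in E)\ge e^{-\|h\|_\HH^2}\,\PP(f+h\in E)^2,\qquad h\in\HH .
\end{equation}
Second, if $|F(u+h)-F(u)|\le\lambda\|h\|_\HH$ for all $u$ and $h$, then
\begin{equation}\label{eq:conc}
\PP\big(F(f)\le\E[F(f)]-t\big)\le e^{-t^2/(2\lambda^2)},\qquad t\ge0 .
\end{equation}
Third, suppose that $\PP(f\in G)\ge1/2$, and that $u+h\notin E$ whenever $u\in G$ and $\|h\|_\HH\le t$. Then the Gaussian isoperimetric inequality gives
\begin{equation}\label{eq:iso}
\PP(f\in E)\le e^{-t^2/2}.
\end{equation}

We say that a sequence $x_1,\dots,x_m$ in $\R^d$ is {\it spread} if $|x_i-x_j|\ge|i-j|$ for all $i,j$. For such a sequence and any $h\in\HH$, the reproducing property and \eqref{eq:decay} yield
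\begin{equation}\label{eq:spread}
\sum_{i=1}^m|h(x_i)|\le\|h\|_\HH\Big(\sum_{i,j}|K(x_i-x_j)|\Big)^{1/2}\le C\sqrt{m\Lambda(m)}\,\|h\|_\HH .
\end{equation}

A Borel set $E\subset C(\R^d)$ is {\it increasing with support} $D$, where $D$ is compact, if $u\in E$ and $u'\ge u$ on $D$ imply $u'\in E$. In this case we put
\[
\phi^\varepsilon_E(u):=\frac1\varepsilon\int_0^\varepsilon\mathbf 1_E(u+s)\,ds .
\]
This functional is $\varepsilon^{-1}$-Lipschitz for the supremum norm on $D$, and
\begin{equation}\label{eq:sand}
\mathbf 1_E(u)\le\phi_E^\varepsilon(u)\le\mathbf 1_E(u+\varepsilon).
\end{equation}
The next lemma is due to Muirhead \cite{Mui}. We include the short proof.

\begin{lemma}\label{lem:dec}
Let $E_1,E_2$ be increasing, with supports at distance at least $L>0$. Then, for all $\varepsilon>0$,
\[
\PP(f\in E_1\cap E_2)\le\PP(f+\varepsilon\in E_1)\,\PP(f+\varepsilon\in E_2)+C\varepsilon^{-2}L^{-1},
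\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $X$ be a centered Gaussian vector, let $X'$ be an independent copy, and put $X^t=tX+\sqrt{1-t^2}X'$. For smooth Lipschitz functions $F_1,F_2$,
\[
{\rm Cov}\big(F_1(X),F_2(X)\big)=\int_0^1\sum_{i,j}\E[X_iX_j]\,\E\big[\partial_iF_1(X)\,\partial_jF_2(X^t)\big]\,dt .
\]
If $F_k$ is $\varepsilon^{-1}$-Lipschitz for the supremum norm, then $\sum_i|\partial_iF_k|\le\varepsilon^{-1}$. On each support we approximate $f$ by $\sum_if(x_i)\varphi_i$, where $(\varphi_i)$ is a fine partition of unity, and we mollify the resulting functions of finitely many variables. Passing to the limit and using \eqref{eq:decay}, we get
\[
{\rm Cov}\big(\phi^\varepsilon_{E_1}(f),\phi^\varepsilon_{E_2}(f)\big)\le C\varepsilon^{-2}L^{-1}.
\]
The lemma now follows from \eqref{eq:sand}.
\end{proof}

We also need to know that, among many translates of an increasing event, at least one is very likely to occur.

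\begin{lemma}\label{lem:trials}
Let $E$ be increasing with support $B_r$, $r\ge1$, and put $p=\PP(f-1\in E)$. If $a_1,\dots,a_m\in\R^d$ satisfy $|a_i-a_j|\ge3r|i-j|$, then
\[
\PP\big(f(a_i+\cdot)\notin E\text{ for all }i\big)\le\exp\big(-cp^2m/\Lambda(m)\big),
\]
where $c$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $F(u)=\sum_i\phi^1_E\big(u(a_i+\cdot)-1\big)$. By \eqref{eq:sand}, $\E[F(f)]\ge pm$, and $F(f)=0$ on the event under consideration. Moreover, $|F(u+h)-F(u)|\le\sum_i|h(x_i)|$, where $x_i$ maximizes $|h|$ on $a_i+B_r$. The sequence $(x_i)$ is spread, so we conclude by \eqref{eq:spread} and \eqref{eq:conc}.
\end{proof}

\section{Proof of Theorem \ref{thm:arm}}\label{sec:thm1}

We begin by showing that, at a strongly subcritical level, every long path is blocked at many well separated points.

\begin{proposition}\label{pro:closed}
We have $\ell_{**}<+\infty$. For every $\ell>\ell_{**}$ there are $c>0$ and Borel sets $G_R\subset C(\R^d)$, with $\PP(f\in G_R)\to1$ as $R\to+\infty$, such that the following holds for all $u\in G_R$. Every path from a point $a\in Q(0,R)$ to a point $a'$ with $|a'-a|_\infty\ge R$ contains a spread sequence of at least $cR$ points at which $u\le\ell$.
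\end{proposition}

\begin{proof}
{\it Step 1: bad boxes are rare.} Fix $\ell\in\R$, $\varepsilon>0$ and $L_0\ge1$, and set
\[
M_n=2^{n+5},\qquad L_{n+1}=M_nL_n,\qquad \ell_n=\ell-2^{-n}\varepsilon .
\]
For $x\in L_0\Z^d$, let $E_0(x)$ be the set of $u$ such that $\{u>0\}$ joins $Q(x,2L_0)$ to $\partial Q(x,4L_0)$. For $x\in L_{n+1}\Z^d$, let $E_{n+1}(x)$ be the union of the sets $E_n(x')\cap E_n(x'')$ over
\[
x',x''\in L_n\Z^d\cap Q(x,2L_{n+1}),\qquad|x'-x''|_\infty\ge9L_n .
\]
By induction, $E_n(x)$ is increasing with support $Q(x,4L_n)$. Lemma \ref{lem:dec} shows that $p_n:=\PP(f-\ell_n\in E_n(0))$ satisfies
\[
p_{n+1}\le(5M_n)^{2d}\big(p_n^2+C4^n\varepsilon^{-2}L_n^{-1}\big).
\]
Here $(5M_n)^{2d}=160^{2d}2^{2dn}$ and $L_n\ge2^{n^2/2}L_0$. Hence, by induction, there are $\delta=\delta(d)>0$ and $L_*=L_*(d,\varepsilon)\ge1$ such that the conditions
\begin{equation}\label{eq:seed}
L_0\ge L_*\quad\text{and}\quad p_0\le\delta
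\end{equation}
imply $p_n\le\delta2^{-4dn}$ for all $n$. In the next two steps we derive the property stated in the proposition from \eqref{eq:seed}.

\medskip
\noindent{\it Step 2: a first passage estimate.} Given $u$, call $x\in L_n\Z^d$ {\it $n$-good} if $u-\ell\notin E_n(x)$. Let $\mathcal U$ be the union of the cubes $Q(x,2L_0)$ over all $0$-good points $x$. This is a closed set. For a polygonal path $\pi$, let $\tau(\pi)$ be the length, in the norm $|\cdot|_\infty$, that it spends in $\mathcal U$. Denote by $[a]_n$ a point of $L_n\Z^d$ nearest to $a$.

We claim that if $\pi$ goes from $a$ to $\partial Q(a,L_n)$ and $[a]_n$ is $n$-good, then
\begin{equation}\label{eq:fpp}
\tau(\pi)\ge L_n\prod_{k<n}\Big(1-\frac{10}{M_k}\Big)\ge\frac38L_n .
\end{equation}
For $n=0$ this holds because $Q(a,L_0)\subset\mathcal U$. To pass from $n$ to $n+1$, let $a_j$ be the first point of $\pi$ with $|a_j-a|_\infty=jL_n$, for $0\le j\le M_n$. The piece of $\pi$ from $a_j$ to $a_{j+1}$ reaches $\partial Q(a_j,L_n)$. The points $[a_j]_n$ lie in $Q([a]_{n+1},2L_{n+1})$, and
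\[
\big|[a_i]_n-[a_j]_n\big|_\infty\ge(|i-j|-1)L_n .
\]
Since $[a]_{n+1}$ is $(n+1)$-good, $[a_j]_n$ is $n$-good for all but at most ten indices $j$. This proves \eqref{eq:fpp}.

For $L_n\le R<L_{n+1}$, let $G_R$ be the set of $u$ for which all points of $L_n\Z^d\cap Q(0,3L_{n+1})$ are $n$-good. Then
\[
\PP(f\notin G_R)\le(7M_n)^dp_n\xrightarrow{R\to+\infty}0 .
\]
If $u\in G_R$ and $a\in Q(0,R)$, the same subdivision shows that every polygonal path from $a$ to $\partial Q(a,R)$ has $\tau\ge\frac38L_n\lfloor R/L_n\rfloor\ge R/6$.

\medskip
\noindent{\it Step 3: choice of the points.} Let $R$ be large, let $u\in G_R$, and let $\gamma$ be a path as in the statement. Define $\psi(x)$ as the infimum of $\tau$ over polygonal paths from $a$ to $x$. The function $\psi$ is $1$-Lipschitz for $|\cdot|_\infty$. It is locally constant on the open set $\R^d\setminus\mathcal U$, so it takes only countably many values there. By Step 2, it takes every value in $[0,R/6]$ along $\gamma$.

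We can therefore find $t\in[0,1]$ and points $x_1',\dots,x_m'\in\gamma\cap\mathcal U$, with $m\ge cR$, such that $\psi(x_i')=t+13L_0i$. Each $x_i'$ lies in $Q(q_i,2L_0)$ for some $0$-good point $q_i$, and $\gamma$ is not contained in $Q(q_i,4L_0)$. Thus $\gamma$ contains a point $x_i\in Q(q_i,4L_0)$ with $u(x_i)\le\ell$. For $i\ne j$,
\[
|x_i-x_j|\ge|x_i'-x_j'|_\infty-12L_0\ge13L_0|i-j|-12L_0\ge|i-j|,
\]
so the sequence is spread.

It remains to arrange \eqref{eq:seed}. With $\varepsilon=1$ and $L_0=L_*(d,1)$, it holds for all large $\ell$. At such a level, $\{u>\ell\}$ does not join $Q(0,R)$ to $\partial Q(0,2R)$ when $u\in G_R$, and so $\ell_{**}<+\infty$. If $\ell>\ell_{**}$, we take $\varepsilon>0$ with $\ell-\varepsilon>\ell_{**}$, and the definition of $\ell_{**}$ provides a suitable $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arm} {\rm (ii)}]
Fix $\ell'\in(\ell_{**},\ell)$ and apply Proposition \ref{pro:closed} at the level $\ell'$ and the scale $R'=(R-1)/\sqrt d$. Suppose that $u\in G_{R'}$, that $h\in\HH$, and that $\{u+h>\ell\}$ joins $B_1$ to $\partial B_R$. Then $h>\ell-\ell'$ on a spread sequence of $m=\lceil cR\rceil$ points, and \eqref{eq:spread} gives $\|h\|_\HH^2\ge cR/\Lambda(R)$. We conclude by \eqref{eq:iso}.
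\end{proof}

We turn to the lower bound, and we assume $d=3$ in the next two statements. The first one constructs the shift. Identify $\R^2$ with $\mathbb C$. For integers $n\ge2$ and $J\ge16^{2n}$, define
\begin{equation}\label{eq:curve}
b_j=\frac19\sum_{k=1}^n16^k\exp\Big(\frac{2\pi\ii j}{16^{2k}}\Big),\qquad\gamma_j=(b_j,2\pi j),\qquad j\in\Z,
\end{equation}
and
\begin{equation}\label{eq:h}
h_{n,J}=\sum_{j=-2J}^{3J}K(\cdot-\gamma_j)\in\HH .
\end{equation}
The $k$th term of \eqref{eq:curve} contributes at most $\frac1916^k\min(2,2\pi|i-j|16^{-2k})$ to $|b_i-b_j|$. Splitting the sum according to whether $16^{2k}\le|i-j|$, we obtain
\begin{equation}\label{eq:holder}
|b_i-b_j|\le\sqrt{|i-j|},\qquad|b_j|\le16^n/8 .
\end{equation}

\begin{lemma}\label{lem:curve}
There are absolute constants $c_0>0$ and $\alpha\in(0,1/2)$ such that, for all large $n$ and all $J\ge16^{2n}$,
\[
h_{n,J}(y,2\pi i)\ge c_0n\qquad\text{if } 0\le i\le J\text{ and }|y-b_i|\le\rho_n:=16^{\lfloor\alpha n\rfloor}.
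\]
\end{lemma}

\begin{proof}
Put $k_0=\lfloor\alpha n\rfloor$ and $x=(y,2\pi i)$. The terms of \eqref{eq:h} with $|j-i|<16^{2k_0}$ contribute at most $C(k_0+1)$ in absolute value.

Now let $s=|j-i|\ge16^{2k_0}$. By \eqref{eq:holder} we have $|y-b_j|\le2\sqrt s$, and so $2\pi s\le|x-\gamma_j|\le9s$. Write $|x-\gamma_j|=2\pi s+D$. Then
\[
\frac{|y-b_j|^2}{16s}\le D=\frac{|y-b_j|^2}{|x-\gamma_j|+2\pi s}\le\frac1\pi,
\]
and consequently
\begin{equation}\label{eq:pos}
K(x-\gamma_j)=\frac{\sin D}{|x-\gamma_j|}\ge\frac{|y-b_j|^2}{288\,s^2}\ge0 .
\end{equation}

For $k_0<k\le n$, put $N=16^{2k}$ and $I_k=\{j:N\le j-i<2N\}$. These blocks are disjoint and contained in $[-2J,3J]$. Consider
\[
S_k=\frac1N\sum_{j\in I_k}(b_j-y)e^{-2\pi\ii j/N}.
\]
Constants do not contribute to $S_k$, and neither do the terms of \eqref{eq:curve} with index less than $k$. The $k$th term contributes $16^k/9$. The sum of the remaining terms varies over $I_k$ by at most
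\[
\frac19\sum_{l>k}16^l\cdot\frac{2\pi N}{16^{2l}}=\frac{2\pi}{15}\cdot\frac{16^k}9\le\frac{16^k}{18}.
\]
Thus $|S_k|\ge16^k/18$, and the Cauchy--Schwarz inequality gives $\sum_{j\in I_k}|y-b_j|^2\ge N^2/324$. By \eqref{eq:pos}, each block contributes at least an absolute constant $c>0$ to $h_{n,J}(x)$. Altogether,
\[
h_{n,J}(x)\ge c(n-k_0)-C(k_0+1),
\]
and it suffices to take $\alpha$ small.
\end{proof}

The shifted field will be large on the discs of Lemma \ref{lem:curve}, but not between them. The next result shows that this is enough.

\begin{proposition}\label{pro:tube}
Let $\ell\in\R$ and $\kappa\ge1$. There are constants $A$ and $\rho_*$ with the following property. Let $\rho\ge\rho_*$, and let $b_0,\dots,b_J\in\R^2$ satisfy $|b_{j+1}-b_j|\le1$ and $|b_j|+\rho\le w$. Let $g\in C^1(\R^3)$ satisfy $|\partial_zg|\le\kappa$ on $\mathcal C(2\pi J,w)$, and
\[
g\ge1\quad\text{on each disc }\Delta_j:=\{(y,2\pi j):|y-b_j|\le\rho\}.
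\]
Then, with probability at least $1-J\exp(-\rho^{1/3})$, the set $\{f+Ag>\ell\}$ joins $\Delta_0$ to $\Delta_J$ within $\mathcal C(2\pi J,w)$.
\end{proposition}

\begin{proof}
Fix $a_0>\max(\ell_{**},0)$ and put $O=\{f<-a_0\}$. Since $-f$ has the same law as $f$, Theorem \ref{thm:arm} (ii) applies to $O$.

We use the following form of Janiszewski's theorem \cite{New}. If none of finitely many pairwise disjoint compact subsets of $\R^2\cup\{\infty\}$ separates two given points, then their union does not separate them. Note that a compact subset of $O$ meets only finitely many components of $O$, and that its intersections with them are compact and pairwise disjoint. We call these intersections its {\it pieces}. Note also that every bounded complementary component of a compact planar set lies in the convex hull of that set.

\medskip
\noindent{\it Step 1: a bridge has positive probability.} For $a,r>0$, let $H(a,r)$ be the set of $u$ such that each of the points $(0,0)$ and $(0,2\pi)$ is joined to distance $2r$ by a path in $\{u>-a\}$ lying in its own horizontal plane. We call these two paths the {\it arms}. We claim that there is $a\ge a_0+1$ such that, for all $r$,
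\begin{equation}\label{eq:arms}
\PP\big(f\in H(a,r),\ \text{and }f(0,t)>-a\text{ for all }t\in[0,2\pi]\big)\ge1/2 .
\end{equation}
Indeed, by Theorem \ref{thm:arm} (ii) and the Borel--Cantelli lemma, there is almost surely an $N<\infty$ such that no component of $O$ through a point $x$ with $|x|\ge N$ has diameter at least $|x|$. Every component whose convex hull contains the origin then lies in $B_N$. If $a>\max(a_0,\sup_{B_N}|f|)$, no piece of
\[
\{(y,0):|y|\le2r,\ f(y,0)\le-a\}
\]
separates the origin from infinity in the plane $z=0$. Hence the arm from the origin exists, for every $r$. The same applies to $(0,2\pi)$, and \eqref{eq:arms} follows by taking $a$ large.

Set $A=|\ell|+a+2$, and let $E(r)$ be the set of $u\in H(a+2,r)$ such that
\begin{equation}\label{eq:bridge}
u(0,t)>-a-2+\pi\kappa A\sin(t/2),\qquad0\le t\le2\pi .
\end{equation}
For $r\ge3$, this set is increasing with support $B_{3r}$. Put $M=2\pi\kappa A$ and $\eta=1/(2\pi M)$, and define
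\[
v(y,z)=\frac M{2\eta}\int_{1/2-\eta}^{1/2+\eta}\sin(kz)\,\mathrm J_0\big(\sqrt{1-k^2}\,|y|\big)\,dk,
\]
where $\mathrm J_0$ is the Bessel function. The coordinate $\xi_3$ is uniform on $[-1,1]$ under $\sigma$. So $v$ has a bounded density with respect to $\sigma$, and $v\in\HH$. We have $v(y,0)=0$ and $|v(y,2\pi)|\le2\pi\eta M=1$, while
\[
v(0,t)=M\sin(t/2)\,\frac{\sin\eta t}{\eta t}\ge\pi\kappa A\sin(t/2),\qquad0\le t\le2\pi .
\]
Therefore $f+v-1\in E(r)$ on the event in \eqref{eq:arms}. By \eqref{eq:CM},
\begin{equation}\label{eq:p0}
\PP\big(f-1\in E(r)\big)\ge\tfrac14e^{-\|v\|_\HH^2}>0,
\end{equation}
and this bound does not depend on $r$.

\medskip
\noindent{\it Step 2: consecutive discs are joined by a bridge.} Take $r=\sqrt\rho$ and fix $0\le j<J$. We apply Lemma \ref{lem:trials} to $E(r)$ and to the points
\[
(b_j+9rie_1,\,2\pi j),\qquad1\le i\le\lfloor\rho/(36r)\rfloor,
\]
where $e_1=(1,0)$. By \eqref{eq:p0}, outside an event of probability at most $\exp(-c\sqrt\rho/\log\rho)$, one of these points $x_j$ satisfies $f(x_j+\cdot)\in E(r)$. For large $\rho$, its two arms stay within distance $\rho/2$ of the centers of $\Delta_j$ and $\Delta_{j+1}$, respectively. On the vertical segment above $x_j$, at height $2\pi j+t$, we have
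\[
g\ge1-\kappa\min(t,2\pi-t)\ge1-\pi\kappa\sin(t/2).
\]
By \eqref{eq:bridge}, $f+Ag>A-a-2\ge\ell$ on the whole segment.

\medskip
\noindent{\it Step 3: consecutive bridges are joined within a disc.} Fix $0<j<J$. Outside an event of probability at most $C\rho^2\theta_{a_0}(r/2)$, every component of $O$ that meets $\Delta_j$ has diameter at most $r$. The same is then true of each piece of $F=\Delta_j\cap\{f\le-a-2\}$.

The bridges below and above $\Delta_j$ end at two points of this disc. Each of the two points carries an arm of diameter at least $2r$ that avoids $F$, so no piece of $F$ separates them in the plane of $\Delta_j$. The union of the circle $\partial\Delta_j$ and the pieces touching it does not separate them either, since it stays at distance at least $\rho-r>\rho/2$ from the center. By Janiszewski's theorem, the two points are joined by a path in $\Delta_j\setminus F$. On this path $f+Ag>A-a-2\ge\ell$.

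By Theorem \ref{thm:arm} (ii), each of the fewer than $2J$ exceptional events in Steps 2 and 3 has probability at most $\frac12\exp(-\rho^{1/3})$ when $\rho$ is large. This completes the proof.
\end{proof}

Let us combine the last two results. Let $n$ be large and $J\ge16^{2n}$. Suppose that, for an absolute constant $C_1$,
\begin{equation}\label{eq:hyp}
|\partial_zh_{n,J}|\le C_1n\ \text{ on }\mathcal C(2\pi J,16^n/2),\qquad J\exp(-\rho_n^{1/3})\le1/2 .
\end{equation}
In view of \eqref{eq:holder} and Lemma \ref{lem:curve}, Proposition \ref{pro:tube} applies to $g=h_{n,J}/(c_0n)$, with $\rho=\rho_n$ and $w=16^n/2$. Using \eqref{eq:CM} with the shift $Ag$, we obtain
\begin{equation}\label{eq:main}
\theta_\ell(2\pi J,16^n)\ge\frac14\exp\Big(-\frac C{n^2}\|h_{n,J}\|_\HH^2\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:arm} {\rm (i)}]
{\it Case $d=3$.} Let $J=\lceil R/2\pi\rceil$, and let $n$ be the largest integer with $16^{2n}\le J$. Since $|(y,z)-\gamma_j|\ge|z-2\pi j|$, the bound \eqref{eq:decay} gives
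\[
|h_{n,J}|+|\nabla h_{n,J}|\le C\log J\le Cn\quad\text{on }\R^3 .
\]
Moreover, $\rho_n$ is at least a fixed positive power of $J$. So \eqref{eq:hyp} holds for large $R$. We also have $\|h_{n,J}\|_\HH^2=\sum_{j=-2J}^{3J}h_{n,J}(\gamma_j)\le CJn$. Covering the bottom face of the cylinder by at most $CJ$ unit balls centered on it, we deduce from \eqref{eq:main} that
\[
CJ\,\theta_\ell(R)\ge\theta_\ell(2\pi J,16^n)\ge\tfrac14\exp(-CR/\log R).
\]

\medskip
\noindent{\it Case $d\ge4$.} Let $e$ be a unit vector. By \eqref{eq:decay}, $t\mapsto K(te)$ is integrable. Its integral is positive, because the density of $\xi\cdot e$ under $\sigma$ is continuous and positive at $0$. For large $R$, the function
\[
h=\int_{-R}^{2R}K(\cdot-te)\,dt
\]
therefore satisfies $h\ge c$ on the segment $[0,R]e$, and $\|h\|_\HH^2\le CR$. The Gaussian correlation inequality \cite{Roy} states that symmetric convex sets are positively correlated, and it gives
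\[
\PP\big(|f|\le1\text{ on }[0,R]e\big)\ge\PP\big(|f|\le1\text{ on }[0,1]e\big)^{\lceil R\rceil}\ge e^{-CR}.
\]
On this event $f+c^{-1}(|\ell|+2)h>\ell$ on the segment, and we conclude by \eqref{eq:CM}.
\end{proof}

Theorem \ref{thm:arm} also determines the size of the largest component.

\begin{corollary}
Let $\ell>\ell_{**}$, and let $D_N$ be the largest diameter of a component of $\{f>\ell\}$ that meets $B_N$. With probability tending to one as $N\to+\infty$,
\[
c\,\Lambda(\log N)\log N\le D_N\le C\,\Lambda(\log N)\log N .
\]
Thus $D_N$ is of order $\log N\log\log N$ for $d=3$, and of order $\log N$ for $d\ge4$.
\end{corollary}

\begin{proof}
The upper bound follows from $\PP(D_N>2R)\le CN^d\theta_\ell(R)$. For the lower bound, take $R=\varepsilon\Lambda(\log N)\log N$, with $\varepsilon$ so small that $\theta_{\ell+1}(R)\ge N^{-1/4}$ for large $N$. Apply Lemma \ref{lem:trials} to the event defining $\theta_\ell(R)$ and to $m=\lfloor N/(4R)\rfloor$ collinear points of $B_{N-1}$ with spacing $3R$. This gives
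\[
\PP(D_N<R-1)\le\exp\big(-cN^{-1/2}m/\Lambda(m)\big)\xrightarrow{N\to+\infty}0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:cyl}}\label{sec:thm2}

In this section $d=3$. So far our upper bounds on sums of covariances have used only the size of $K$. Inside a cylinder of radius $w$, its oscillations produce cancellations at distances larger than $W:=w^2$. Indeed, let $w\ge2$ and $x=(y,t)$, with $|y|\le2w$ and $|t|>W$. Then $0\le|x|-|t|\le2W/|t|$. The derivative of $\sin r/r$ is bounded by $2/r$ for $r\ge1$, and so
\begin{equation}\label{eq:parax}
\Big|K(x)-\frac{\sin t}t\Big|\le\frac{4W}{t^2}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $w\ge2$, and let $x_i=(y_i,z_i)$, $1\le i\le m$, be a spread sequence with $|y_i|\le w$. Then, with an absolute constant $C$,
\[
\Big\|\sum_{i=1}^mK(\cdot-x_i)\Big\|_\HH^2=\sum_{i,j}K(x_i-x_j)\le Cm\log w .
\]
\end{lemma}

\begin{proof}
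Put $t_{ij}=z_i-z_j$. Since $|t_{ij}|\ge|i-j|-2w$, we have, for each $i$,
\begin{equation}\label{eq:count}
\#\{j:|t_{ij}|\le s\}\le7s,\qquad s\ge w .
\end{equation}
Let $\chi(t)=e^{-t^2/(2W^2)}$. For $x=(y,t)$ we decompose $K=K_1+K_2+K_3$, with
\[
K_1=\chi(t)K(x),\quad K_2=(1-\chi(t))\Big(K(x)-\frac{\sin t}t\Big),\quad K_3=(1-\chi(t))\frac{\sin t}t .
\]

\medskip
\noindent{\it The term $K_1$.} We have $|K(x_i-x_j)|\le1/|i-j|$, and $|t_{ij}|\ge|i-j|/2$ as soon as $|i-j|\ge2W$. Hence $\sum_j|K_1(x_i-x_j)|\le C\log w$.

\medskip
\noindent{\it The term $K_2$.} For $|t|\le W$ we have $|K_2|\le\frac{t^2}{2W^2}\cdot\frac2{|t|}\le\frac1W$. For $|t|>W$ we use \eqref{eq:parax}. Together with \eqref{eq:count}, this gives $\sum_j|K_2(x_i-x_j)|\le C$.

\medskip
\noindent{\it The term $K_3$.} With $Z$ a standard normal variable, $K_3=\int_\R e^{\ii t\zeta}\mu(\zeta)\,d\zeta$, where
\[
\mu(\zeta)=\tfrac12\Big(\mathbf 1_{[-1,1]}(\zeta)-\PP\big(|\zeta+Z/W|\le1\big)\Big)\le e^{-W^2(\zeta-1)^2/2}+e^{-W^2(\zeta+1)^2/2}.
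\]
Therefore, by \eqref{eq:count},
\[
\sum_{i,j}K_3(x_i-x_j)=\int_\R\Big|\sum_je^{\ii z_j\zeta}\Big|^2\mu(\zeta)\,d\zeta\le\frac{2\sqrt{2\pi}}W\sum_{i,j}\chi(t_{ij})\cos t_{ij}\le Cm .
\]
Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[\bf Upper bound]
Fix $\ell'\in(\ell_{**},\ell)$, and let $G_R$ be given by Proposition \ref{pro:closed} at the level $\ell'$. Suppose that $u\in G_R$, that $h\in\HH$, and that $\{u+h>\ell\}$ contains a path crossing $\mathcal C(R,w)$ between its flat faces. This path starts in $Q(0,R)$, because $w\le R$. So it contains a spread sequence $x_1,\dots,x_m$, with $m\ge cR$, on which $h>\ell-\ell'$. By Lemma \ref{lem:energy},
\[
(\ell-\ell')m\le\Big\langle h,\sum_iK(\cdot-x_i)\Big\rangle_\HH\le C\sqrt{m\log w}\,\|h\|_\HH .
\]
Thus $\|h\|_\HH^2\ge cR/\log w$, and part (ii) follows from \eqref{eq:iso}.
\end{proof}

\begin{proof}[\bf Lower bound]
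Put $\beta=4/\alpha$, with $\alpha$ from Lemma \ref{lem:curve}. Let $J=\lceil R/2\pi\rceil$, and let $n$ be the largest integer such that $16^n\le\min(w,\sqrt J)$. For large $R$ and $(\log R)^\beta\le w\le R$, we have $n\ge c\log w$ and $\rho_n\ge c(\log R)^4$. In particular, the second condition in \eqref{eq:hyp} holds.

To check the first condition, put $W=16^{2n}\le J$, and let $|y|\le16^n$ and $-1\le z\le2\pi J+1$. The terms of \eqref{eq:h} with $|z-2\pi j|\le W$ contribute at most $Cn$ to $|h_{n,J}(y,z)|$. By \eqref{eq:parax}, applied with $16^n$ in place of $w$, the sum of the other terms differs by at most $C$ from
\[
\sin z\sum_{\substack{-2J\le j\le3J\\|z-2\pi j|>W}}\frac1{z-2\pi j}.
\]
The positive terms of this sum add up to $\frac1{2\pi}\log(J/W)+O(1)$, and the negative terms add up to $-\frac1{2\pi}\log(J/W)+O(1)$. Hence $|h_{n,J}(y,z)|\le Cn$. The interior gradient estimate for the equation $\Delta h+h=0$, applied on unit balls, now gives the first condition in \eqref{eq:hyp}.

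Finally, the sequence $(\gamma_j)_{-2J\le j\le3J}$ is spread, and $|b_j|\le16^n$. So Lemma \ref{lem:energy} gives $\|h_{n,J}\|_\HH^2\le CJn$. By \eqref{eq:main},
\[
\theta_\ell(R,w)\ge\theta_\ell(2\pi J,16^n)\ge\tfrac14\exp(-CJ/n)\ge\exp(-CR/\log w),
\]
which is part (i).
\end{proof}

\end{document}
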